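\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Questions}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Constant cycle subvarieties on deformations of Fujiki varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

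\begin{abstract}
A conjecture of Voisin predicts that a projective hyperk\"ahler manifold of dimension $2n$ contains, for each $i\leqslant n$, a subvariety of codimension $i$ covered by constant cycle subvarieties of dimension $i$. We prove this statement for fourteen infinite series of deformation types of singular irreducible symplectic varieties: it holds for every projective deformation of every Fujiki variety of dimension at least six. There is no restriction on $i$, on the Picard number or on the polarization.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective irreducible symplectic variety of dimension $2n$, possibly singular. A subvariety of $X$ is a \emph{constant cycle subvariety} if all its points have the same class in $\CH_0(X)$. For $0\leqslant i\leqslant n$ consider the property
\begin{itemize}
\item[$(V_i)$] $X$ contains a subvariety of codimension $i$ which is covered by constant cycle subvarieties of $X$ of dimension $i$.
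\end{itemize}
Voisin conjectured that $(V_i)$ holds for all $i$ when $X$ is smooth \cite[Conj.~0.4]{Vo}. She showed that the codimension cannot be smaller, and that the subvarieties in question are algebraically coisotropic. The conjecture underlies her proposed splitting of the Bloch--Beilinson filtration on $\CH_0(X)$. The same problem arises for singular $X$, and we solve it here for the following deformation types.

Let $S$ be a projective $K3$ surface and $G\neq 1$ a finite abelian group of symplectic automorphisms of $S$. For $n\geqslant 2$ set
\[
G_n=\{(a_1,\ldots,a_n)\in G^n \mid a_1\cdots a_n=1\}\rtimes \mathfrak S_n .
\]
A $\QQ$--factorial terminalization $S(G)^{[n]}$ of $S^n/G_n$ is called a \emph{Fujiki variety}. It is an irreducible symplectic variety of dimension $2n$ with simply connected smooth locus, and its deformation type depends only on $n$ and on the abstract group $G$ (see \cite{Ni} and \cite[Rem.~1.6, Cors.~1.8, 1.9]{Me}). Writing $C_m$ for the cyclic group of order $m$, the possible groups are
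\begin{equation}\label{eq:groups}
C_2,\ldots,C_8,\quad C_2^2,\ C_3^2,\ C_4^2,\quad C_2\times C_4,\ C_2\times C_6,\quad C_2^3,\ C_2^4 .
\end{equation}
For each $n\geqslant 3$ they give fourteen distinct deformation types, which account for all Fujiki varieties of dimension $2n$ \cite[Prop.~1.14]{Me}. The very general polarized deformation of $S(G)^{[n]}$ has Picard number one, and is not itself obtained by this construction.

\begin{thm}\label{thm:main}
Let $G$ be one of the groups \eqref{eq:groups}. Assume that $n\geqslant 3$, or that $n=2$ and $G$ has odd order. Then every projective variety which is a locally trivial deformation of $S(G)^{[n]}$ satisfies $(V_i)$ for all $0\leqslant i\leqslant n$.
\end{thm}

The group $G$ acts on $S(G)^{[n]}$ and on its small deformations $X$. When $X$ is projective, $X/G$ is birational to a moduli space of twisted sheaves on a $K3$ surface, whose $0$--cycles are well understood. The difficulty is that a rational equivalence on $X/G$ need not lift to $X$. We show that it does lift for points on rational curves, when $X$ is very general with a given polarization $h$. For this we construct, for each $g$ in a set of generators of $G$, an ample divisor swept out by rational curves which meet the fixed locus of $g$.

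These curves are obtained by degeneration. Singular fibres of genus one fibrations on $S$ give $g$--invariant rational curves on $S(G)^{[n]}$ with isotropic class $f$. We move to a nearby variety of Picard number three, on which both $f$ and $h$ are algebraic and the translates of $f$ by birational automorphisms are dense in the boundary of the positive cone. There we glue translates of our curves, at fixed points of $g$, into a chain whose class is a multiple of $h$. This chain deforms together with $h$.

In \S\ref{sec:prel} we recall what we need on symplectic varieties and $0$--cycles. In \S\ref{sec:special} we choose the Fujiki variety from which we start. The deformation theory of invariant chains is in \S\ref{sec:chains}, and the varieties of Picard number three are found in \S\ref{sec:three}. The divisors are constructed in \S\ref{sec:div}, and Theorem \ref{thm:main} is proved in \S\ref{sec:proof}.

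Voisin verified her conjecture for Hilbert schemes of points on $K3$ surfaces, generalized Kummer varieties and varieties of lines on cubic fourfolds \cite{Vo}. It holds for moduli spaces of stable objects on $K3$ surfaces \cite{SYZ,MZ} and on twisted $K3$ surfaces \cite{CLZZ}, and Lin proved $(V_n)$ in the presence of a Lagrangian fibration \cite{Lin}. These moduli spaces and fibred varieties all have Picard number at least two. For arbitrary polarizations, $(V_1)$ is known on manifolds of $K3^{[n]}$ and Kummer type \cite{CMP,MP}, and uniruled divisors on singular symplectic varieties are studied in \cite{LMP1,BG}. For $i\geqslant 2$ and Picard number one, the results in the literature concern particular polarizations. Fujiki varieties were introduced in dimension four in \cite{Fuj} and in general in \cite{Me}.

Several of our tools have well-known precedents. Adding rational curves to a given one, so that the union deforms with the polarization, is the regeneration method of \cite{LL,CGL,MP}. Our dimension estimate is an equivariant form of the one in \cite{Ra,CMP}. Automorphisms are used to produce rational curves in \cite{BT,MP}, and invariant curves are used to control the action of symplectic automorphisms on $0$--cycles of $K3$ surfaces in \cite{Vo2,Hu2}.

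Theorem \ref{thm:main} does not settle the conjecture for smooth varieties. It also leaves the following open.

\begin{quest}
Does $(V_2)$ hold for all projective deformations of $S(C_2)^{[2]}$, i.e., for orbifolds of Nikulin type? In the situation of Theorem \ref{thm:main}, does $G$ act trivially on the whole of $\CH_0(X)$?
\end{quest}

\subsection*{Terminology and conventions}
All varieties are complex, and Chow groups have rational coefficients. A \emph{very general} point is one outside a suitable countable union of proper closed algebraic (or analytic) subsets. We write $X_{\reg}$ for the smooth locus of $X$ and $\omega$ for its symplectic form. The Beauville--Bogomolov form is denoted by $(\,,)$, and $q(x)=(x,x)$. We use it to regard curve classes as elements of $H^2(X,\QQ)$.

\section{Preliminaries}\label{sec:prel}

Let $X$ be a projective primitive symplectic variety of dimension $2n$, with $\QQ$--factorial terminal singularities and $b=b_2(X)\geqslant 5$. The form $\omega$ extends to any resolution of $X$. Hence a subvariety which meets $X_{\reg}$, and on which $\omega$ is generically nondegenerate, is not uniruled. This applies in particular to $X$.

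The lattice $\Lambda=H^2(X,\ZZ)/\mathrm{torsion}$ has signature $(3,b-3)$. We use the following results of Bakker and Lehn \cite[Thms.~1.1, 1.2 and \S\S 4, 5, 8]{BL}.
\begin{itemize}
\item There is a universal locally trivial deformation $\X\to\Delta$ of $X$, and the period map identifies $\Delta$ with an open subset of the period domain of $\Lambda$. For $0\neq\alpha\in\Lambda_\RR$, the locus $\Delta_\alpha$ where $\alpha$ has type $(1,1)$ is therefore empty or a smooth hypersurface.
\item A fibre $X_t$ is projective if it has a rational $(1,1)$--class of positive square. It is then again $\QQ$--factorial and terminal.
\item The monodromy group $\Mon$ has finite index in $O(\Lambda)$.
\item Two marked varieties in the same connected component of the marked moduli space, and with the same period, are bimeromorphic.
\end{itemize}

\begin{lemma}\label{lem:bir}
Set $c=2|\disc\Lambda|$. If $\NS(X)$ contains no class $x$ with $-c\leqslant q(x)<0$, then the image of $\Bir(X)$ in $O(\NS(X))$ has finite index.
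\end{lemma}

\begin{proof}
By \cite[Thm.~1.6]{LMP2}, the reflection in a prime divisor of negative square is integral. By the same theorem, these reflections and $\Bir(X)$ generate the group of monodromy operators which are Hodge isometries. If the reflection in a primitive vector $x$ is integral, then $q(x)$ divides $2(x,y)$ for all $y\in\Lambda$, so $|q(x)|\leqslant c$. Thus $X$ has no prime divisor of negative square. Finally, a subgroup of finite index of $O(\NS(X))$ extends, by the identity on $\NS(X)^\perp$, to Hodge isometries lying in $\Mon$.
\end{proof}

The fibres of a resolution of $X$ are rationally chain connected \cite{HM}, so a resolution does not change $\CH_0$. Mumford's theorem therefore applies to $X$ in its usual form (cf.\ \cite[\S 1]{Vo}):

\begin{lemma}\label{lem:mumford}
Let $u:W\to X_{\reg}$ and $p:W\to B$ be morphisms, with $W$ smooth and irreducible. If the class of $u(w)$ in $\CH_0(X)$ depends only on $p(w)$, then the general fibre of $p$ is tangent to the kernel of $u^*\omega$.
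\end{lemma}

We also need the following standard specialization property.

\begin{lemma}\label{lem:spec}
Let $\mathcal Y\to T$ be a flat projective family of varieties over an irreducible variety. If the set of $t$ for which $Y_t$ satisfies $(V_i)$ is not contained in a countable union of proper closed subsets, then it is all of $T$.
\end{lemma}

\begin{proof}
A very general fibre is identified with the geometric generic fibre by an isomorphism of ground fields. So both satisfy $(V_i)$. Joining a given point $0\in T$ to a very general one by a curve, we reduce to the case of a smooth curve $T$, with function field $K$.

Fix an extension to $\overline K$ of the valuation at $0$. Let $Z\subset Y_{\overline K}$ be as in $(V_i)$, and let $Z_0\subset Y_0$ be its specialization, which has pure codimension $i$. A point $x\in Z_0$ is the specialization of a point of $Z$, and the latter lies on a constant cycle subvariety $W\subset Z$ of dimension $i$. The specialization of $W$ has pure dimension $i$, contains $x$ and lies in $Z_0$. Its points are specializations of points of $W$, hence are rationally equivalent \cite[\S 20.3]{Ful}. Any component of $Z_0$ is then as required.
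\end{proof}

\section{Special Fujiki varieties}\label{sec:special}

From now on $G$ and $n$ are as in Theorem \ref{thm:main}. We are free to choose the surface $S$, and we do so as follows.

\begin{lemma}\label{lem:K3}
There are a projective $K3$ surface $S$ with a faithful symplectic action of $G$, and a set $\mathcal G$ of nontrivial generators of $G$, with the following property. For each $g\in\mathcal G$ there is a rational curve $C_g\subset S$, with normalization $\nu:\PP^1\to C_g$, such that:
\begin{enumerate}
\item[(i)] $\nu(\zeta z)=g\,\nu(z)$ for a root of unity $\zeta$ of the same order as $g$;
\item[(ii)] $\nu(0)$ and $\nu(\infty)$ lie in the same $G$--orbit;
\item[(iii)] the divisor $\sum_{a\in G}a(C_g)$ has self--intersection zero.
\end{enumerate}
The classes of the divisors in {\rm (iii)} lie on at most two rays.
\end{lemma}

\begin{proof}
Consider a $G$--invariant genus one fibration on $S$, and a subgroup $H\subset G$ acting by translations on its fibres. On a fibre of type $I_k$ the group $H$ acts through an embedding in $\CC^*\times\ZZ/k$. The stabilizer $H_0$ of a component is thus cyclic, and it fixes all the nodes of the fibre. Suppose that $H$ is transitive on the components. Then it is transitive on the nodes, so any component satisfies (i) and (ii) for any generator $g$ of $H_0$. The divisor in (iii) is a sum of fibres. It suffices to find enough subgroups $H_0$ of this kind to generate $G$, using at most two fibrations.

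The first twelve groups in \eqref{eq:groups} occur as groups of torsion sections of elliptic $K3$ surfaces, with the singular fibres listed below \cite{MiPe,GS}. We take $H=G$.

For $G=C_m$ there is such a surface with a fibre of type $I_1$, and then $H_0=G$.

For $G=C_m^2$, with $m=2,3,4$, there is one whose singular fibres are all of type $I_m$. An element $g$ of order $m$ has a fixed point, being symplectic, and this must be a node of a fibre. For that fibre $H_0=\langle g\rangle$, which has index $m$. So $G$ is transitive on its components. The elements of order $m$ generate $G$.

For $G=C_2\times C_4$ and $C_2\times C_6$ there are surfaces with fibres $4I_4+4I_2$ and $3I_6+3I_2$ respectively. As $G$ is not cyclic, $H_0$ has index two for each fibre of type $I_2$. A symplectic automorphism of order $4$ has four fixed points, and one of order $6$ has two \cite{Ni}. Hence the fibres of type $I_2$ do not all give the same $H_0$. Two distinct subgroups of index two generate $G$.

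For the last two groups we use covers of $\PP^1\times\PP^1$, with affine coordinates $s,t$. For $G=C_2^3$, let $S$ be the $K3$ surface given by
\[
y_1^2=A(s^2,t^2),\qquad y_2^2=B(s^2,t^2),
\]
with $A,B$ general of bidegree $(1,1)$. Its $2$--form is $ds\wedge dt/y_1y_2$, and $G$ acts by changing the signs of an even number of the coordinates $s,t,y_1,y_2$. A fibre of the projection to $s$ has the form $y_1^2=a_1t^2+b_1$, $y_2^2=a_2t^2+b_2$. It is singular when one of $a_1,a_2,b_1,b_2,a_1b_2-a_2b_1$ vanishes, and it is then of type $I_2$. The same holds for the projection to $t$.

For $G=C_2^4$, let $S$ be the double cover branched along the curve
\[
A(s^2+s^{-2},\,t^2+t^{-2})=0
\]
of bidegree $(4,4)$, with $A$ as before. The maps $s\mapsto\pm s^{\pm1}$ and $t\mapsto\pm t^{\pm1}$ form a group $C_2^4$, each of whose elements has a unique symplectic lift to $S$. A quartic in the pencil spanned by $t^4+1$ and $t^2$ either has distinct roots or is the square of a quadratic with distinct roots. So the singular fibres of both projections are again of type $I_2$.

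In both examples, the subgroup of $G$ fixing $s$ and the subgroup fixing $t$ are isomorphic to $C_2^2$, and together they generate $G$. Being symplectic, each acts by translations on the fibres of the corresponding projection. The argument given for $C_2^2$ applies to both.
\end{proof}

Let $X_0=S(G)^{[n]}$ for this surface, let $\X\to\Delta$ be its universal locally trivial deformation, and let $\Lambda$ be its lattice.

\begin{lemma}\label{lem:action}
There is an orthogonal decomposition
\[
H^2(X_0,\QQ)=H^2(S,\QQ)^G\oplus\QQ[E],
\]
where $E$ is the exceptional divisor of $X_0\to S^n/G_n$. On the first summand $q$ is a positive multiple of the intersection form. One has $5\leqslant b_2(X_0)\leqslant 15$. The action of $G$ on the first factor of $S^n$ induces an action on $X_0$, which is trivial on $H^2(X_0,\QQ)$ and extends to a fibrewise action on $\X$.
\end{lemma}

\begin{proof}
The elements of $G_n$ with a fixed locus of codimension two are the maps $(s_j,s_k)\mapsto(as_k,a^{-1}s_j)$, with $a\in G$. Conjugation by $(a_1,\ldots,a_n)$ multiplies $a$ by $a_ja_k^{-1}$. By the assumption on $n$ and $G$, all these elements are therefore conjugate. So $S^n/G_n$ has a single singular stratum of codimension two, of type $A_1$, and $E$ is irreducible.

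Since $H^2(S^n,\QQ)^{G_n}=H^2(S,\QQ)^G$ and $S^n/G_n$ is $\QQ$--factorial, this gives the decomposition (cf.\ \cite[Lemma~5.21]{BL}). The assertion on $q$ follows from the Fujiki relation. The rank of $H^2(S,\QQ)^G$ is between $4$ and $14$ by \cite{Ni}.

The group $G=(G^n\rtimes\mathfrak S_n)/G_n$ acts on $S^n/G_n$. The induced birational maps of $X_0$ are isomorphisms in codimension one and fix all divisor classes, so they are automorphisms. They act trivially on $H^2(X_0,\QQ)$, hence on $\Delta$.
\end{proof}

\begin{lemma}\label{lem:quotient}
After shrinking $\Delta$, for each projective fibre $X_t$ there is a birational morphism $M\to X_t/G$, where $M$ is a smooth projective moduli space of stable twisted sheaves on a $K3$ surface.
\end{lemma}

\begin{proof}
The symplectic variety $Y_0=X_0/G$ is birational to $\Sym^n(S/G)$, hence to the Hilbert scheme of $n$ points on the minimal resolution of $S/G$. A $\QQ$--factorial terminalization $M_0\to Y_0$ is therefore smooth \cite[Prop.~6.5]{GLR} and of $K3^{[n]}$ type \cite{Hu1}. By \cite[Thm.~2.2]{Na}, the natural map $\Def(M_0)\to\Def(Y_0)$ is finite and surjective. The quotient $\X/G$ is flat over $\Delta$. So $X_t/G$ is the image of a small deformation $M$ of $M_0$ under a bimeromorphic morphism.

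If $X_t$ is projective, then $M$ is K\"ahler and Moishezon, hence projective. Its rational transcendental Hodge structure is that of $X_t$, of rank at most $14$. Thus $M$ has Picard number at least $9$. Every projective manifold of $K3^{[n]}$ type with Picard number at least $4$ is a moduli space of stable twisted sheaves on a $K3$ surface \cite{PM}.
\end{proof}

\section{Chains of invariant rational curves}\label{sec:chains}

Fix $g\in\mathcal G$, of order $m$, and let $\zeta$ be as in Lemma \ref{lem:K3}. In this section $X=X_{t_0}$ is a projective fibre of $\X$, and $F$ is a connected component of codimension two of the fixed locus of $g$ in $X_{\reg}$. Then $F$ is smooth and $\omega_{|F}$ is nondegenerate. In particular $F$ is not uniruled.

\begin{definition}
An {\rm arc} on $(X,F)$ is a morphism $u:\PP^1\to X_{\reg}$, birational onto its image, with $u(\zeta z)=g\,u(z)$ and $u(0),u(\infty)\in F$. A class $\beta\in\Lambda_\QQ$ is {\rm realized} on $(X,F)$ if the general point of $F$ is $u(0)$ for some arc $u$ of class $\beta$.
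\end{definition}

\begin{lemma}\label{lem:form}
{\rm (i)} Let $u:B\times\PP^1\to X$ be a family of arcs, with $B$ smooth and irreducible, such that $u(B\times\{0\})$ is dense in $F$. If $B'\subset B\times\PP^1$ is a subvariety dominating $B$, then $\omega$ has generic rank $2n-2$ on $u(B')$. In particular $u(B\times\{\infty\})$ is dense in $F$.

{\rm (ii)} Only countably many rational curves of $X$ pass through a very general point of $F$, and $g$ fixes none of them pointwise.
\end{lemma}

\begin{proof}
Let $u:B\times\PP^1\to X$ be any morphism such that $e=u(\,\cdot\,,0)$ maps $B$ dominantly to $F$. The form $u^*\omega$ is holomorphic, since $\omega$ extends to a resolution. It is therefore pulled back from $B$, and
\begin{equation}\label{eq:pull}
u^*\omega=\mathrm{pr}_B^*\,e^*\omega .
\end{equation}
This form has generic rank $2n-2$ on every subvariety dominating $B$, which proves (i).

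The image of $u$ has dimension at most $2n-1$, because $X$ is not uniruled. So the kernel of $\omega$ on this image has generic rank at most one. By \eqref{eq:pull}, the set $u(e^{-1}(x)\times\PP^1)$ is tangent to that kernel for general $x\in F$, hence has dimension at most one. The morphisms $\PP^1\to X$ sending $0$ to $F$ form countably many families, so the first assertion of (ii) follows. The second holds because $F$ is not uniruled.
\end{proof}

A \emph{chain} is a sequence of arcs $u_1,\ldots,u_k$ with $u_j(\infty)=u_{j+1}(0)$. We view it as an equivariant map $u:C\to X_{\reg}$ from a chain of $k$ projective lines. Let $\mathcal F$ be the fixed locus of $g$ in the open set where $\X\to\Delta$ is smooth. It is smooth over $\Delta$.

\begin{prop}\label{prop:deform}
Let $u$ be a chain of class $\beta$. Assume that all the points $u_j(0)$ are as in Lemma \ref{lem:form}{\rm (ii)}, and that consecutive arcs have distinct images. Then every point of $\mathcal F_{|\Delta_\beta}$ close to $u_1(0)$ is the initial point of an equivariant deformation of $u$ in a fibre of $\X$.
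\end{prop}

\begin{proof}
Let $\mathcal C\to\mathbb D^{k-1}$ be the standard family of chains of lines which smooths the nodes of $C$ independently. It carries the action of $\zeta$ and a section through the initial point. Let $\mathcal H$ be the germ at $u$ of the space of triples $(\tau,t,v)$, where $v:\mathcal C_\tau\to X_t$ is equivariant. The relative tangent and obstruction spaces of $\mathcal H$ over $\mathbb D^{k-1}\times\Delta$ are the invariant parts of $H^0(C,u^*T_X)$ and $H^1(C,u^*T_X)$. Hence
\[
\dim\mathcal H\geqslant\chi^{\mathrm{inv}}(C,u^*T_X)+k-1+\dim\Delta .
\]

For an equivariant bundle of rank $r$ and degree $d$ on $\PP^1$, Riemann--Roch on the quotient gives
\[
\chi^{\mathrm{inv}}=r+(d-w_0-w_\infty)/m .
\]
Here $w_0$ and $w_\infty$ are the sums of the weights at the two fixed points, taken in $\{0,\ldots,m-1\}$. Along $F$, the automorphism $g$ has exactly two eigenvalues different from $1$, and they are inverse to each other. So for $u_j^*T_X$ we have $d=0$ and $w_0=w_\infty=m$, whence $\chi^{\mathrm{inv}}=2n-2$. Each node of $C$ subtracts $\dim F=2n-2$. Therefore $\chi^{\mathrm{inv}}(C,u^*T_X)=2n-2$.

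A fibre containing a curve of class $\beta$ lies over $\Delta_\beta$. Evaluation at the initial point thus gives a map $e:\mathcal H_{\mathrm{red}}\to\mathcal F_{|\Delta_\beta}$. Its target is smooth of dimension $2n-3+\dim\Delta$ at $u_1(0)$, and the dimension of its source exceeds this number by at least $k$. It remains to show that the fibre of $e$ through $u$ has dimension at most $k$. Indeed, cutting $\mathcal H$ by $k$ general hypersurfaces then gives a finite map onto a neighbourhood of $u_1(0)$.

Let $v_s$ be a family in this fibre, parametrized by a disc, with $v_0=u$. For small $s\neq0$ the number of components of the domain is constant, and none is contracted. The image of the first component is a rational curve through $u_1(0)$, so it is independent of $s$ by Lemma \ref{lem:form}(ii). This curve contains only finitely many fixed points of $g$. Hence the image of the other end of the component is also independent of $s$, and letting $s$ tend to $0$ we see that it is one of the points $u_j(\infty)$. We can then repeat the argument with the next component. Thus every component has constant image.

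A component of $v_s$ specializes to a subchain of $C$, all of whose arcs have this same image. By hypothesis the subchain is a single arc. So no node is smoothed, and $v_s$ is obtained from $u$ by reparametrizing the $k$ components. The reparametrizations are close to the identity and commute with $\zeta$, so they are dilations. The fibre therefore has dimension $k$.
\end{proof}

\begin{cor}\label{cor:seed}
There are a nonzero isotropic class $f_g\in\NS(X_0)_\QQ$ in the closure of the positive cone, and a neighbourhood $U_g$ of $0$ in $\Delta_{f_g}$, with the following property. For each $t\in U_g$ with $X_t$ projective, $f_g$ is realized on $(X_t,F_t)$ for some component $F_t$. As $g$ varies in $\mathcal G$, the classes $f_g$ lie on at most two rays.
\end{cor}

\begin{proof}
Let $s_2,\ldots,s_n\in S$ have free and pairwise distinct $G$--orbits, disjoint from $C_g$. The point $(\nu(z),s_2,\ldots,s_n)$ has trivial stabilizer in $G_n$ for all $z$, including $0$ and $\infty$. Indeed, an element fixing it does not permute the factors and has $a_2=\cdots=a_n=1$, hence also $a_1=1$. So
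\[
u(z)=[\nu(z),s_2,\ldots,s_n]
\]
defines an equivariant map to the smooth locus of $S^n/G_n$, birational onto its image. Over this locus $X_0\to S^n/G_n$ is an isomorphism.

The points $u(0)$ are dense in a component $F_0$ of codimension two of the fixed locus. If $\nu(\infty)=a\,\nu(0)$, then $u(\infty)=[\nu(0),as_2,s_3,\ldots,s_n]$ lies in $F_0$ as well. Thus $u$ is an arc. It misses $E$, so by Lemma \ref{lem:action} its class $f_g$ is a positive multiple of that of $\sum_a a(C_g)$.

Apply Proposition \ref{prop:deform} with $k=1$ to a very general such $u$. A path in $F_0$ from $u(0)$ to $u(\infty)$ can be moved to the nearby fibres of $\mathcal F$. So the two ends of the deformed maps lie in the same component $F_t$, and these maps are arcs. Their initial points fill a Euclidean open subset of $F_t$. When $X_t$ is projective, the arcs of class $f_g$ are parametrized by a scheme of finite type, so $f_g$ is realized.
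\end{proof}

\section{Special fibres of Picard number three}\label{sec:three}

We now show that every polarization appears, up to monodromy, on fibres to which both Lemma \ref{lem:bir} and Corollary \ref{cor:seed} apply. As before, $b$ is the rank of $\Lambda$ and $c=2|\disc\Lambda|$.

\begin{prop}\label{prop:lattice}
Every $\Mon$--orbit of vectors of positive square in $\Lambda$ contains a vector $h$ with the following property. There is a connected component $\Delta_h^\circ$ of $\Delta_h$ which contains, for each $g\in\mathcal G$, a point $t_g\in U_g$ such that:
\begin{enumerate}
\item[(i)] $\NS(X_{t_g})$ has rank three, and $h$ lies in its positive cone;
\item[(ii)] $\NS(X_{t_g})$ contains no class $x$ with $-c\leqslant q(x)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $e\in\Lambda$ isotropic and $a\in e^\perp$, consider the Eichler transvection
\[
E(e,a):x\longmapsto x+(x,e)a-(x,a)e-\tfrac12q(a)(x,e)e .
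\]
The map $a\mapsto E(e,a)$ is a homomorphism. As $\Mon$ has finite index, there is an even integer $k_e>0$ such that $E(e,k_ea)\in\Mon$ for all $a\in e^\perp\cap\Lambda$.

Let $f_1,f_2$ be the primitive vectors, possibly equal, on the rays of the classes $f_g$. If they are distinct, then $(f_1,f_2)>0$. So we can choose isotropic $e_1,e_2\in\Lambda$, with $(e_1,e_2)\neq0$, whose rational span contains $f_1$ and $f_2$. Let $h$ be any vector in the given orbit.
\medskip

\noindent{\bf Step 1: A congruence condition.}
Let $d=|\disc(h^\perp)|$, and choose a large prime
\[
\ell\equiv-1\pmod{8\,c!\,d\,q(h)} .
\]
By quadratic reciprocity, $1,\ldots,c$, $d$ and $q(h)$ are nonzero squares modulo $\ell$, whereas $-1$ is not a square. Since $\ell$ is large, it is prime to $k_{e_1}k_{e_2}$, and
\[
\Lambda/\ell\Lambda=\langle e_1,e_2\rangle\oplus\Lambda'
\]
with $f_1,f_2$ in the first summand. The orthogonal complement $\Lambda'$ is nondegenerate of rank at least three, so it represents every element of $\mathbb F_\ell$.

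The transvections $E(e_1,a)$ and $E(e_2,a)$, with $a\in\Lambda'$, lift to $\Mon$. We claim that they generate a group which is transitive on the vectors $xe_1+ye_2+z$ of square $q(h)$. If $y\neq0$, the maps $E(e_1,a)$ keep $y$ and change $z$ arbitrarily, so that $x$ takes all values. The symmetric statement holds if $x\neq0$. If $x=y=0$, some $E(e_1,a)$ makes $x$ nonzero. Thus every such vector can be moved to one with $y=1$, and all of those are equivalent. This proves the claim.

Replacing $h$ by a translate, we may therefore assume that
\begin{equation}\label{eq:cong}
(h,f_1)\equiv(h,f_2)\equiv0\pmod\ell .
\end{equation}

\noindent{\bf Step 2: Moving $\Delta_h$ close to the origin.}
Choose $e_0$ on the boundary of the positive cone in $H^{1,1}(X_0,\RR)$, proportional to neither $f_1$ nor $f_2$. Then $(e_0,f_j)>0$, and $\Delta_{e_0}$ meets each $\Delta_{f_j}$ transversally at $0$. If the ray of $h$ is close enough to that of $e_0$, then near $0$ the hypersurface $\Delta_h$ is a small graph over $\Delta_{e_0}$. In that case $(h,f_j)>0$, and one connected component $\Delta_h^\circ$ meets all the $U_g$.

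To arrange this, choose an isotropic $e\in\Lambda$ with $(h,e)\neq0$ whose ray is close to that of $e_0$. This is possible because the rational points of an isotropic quadric are dense among its real points. The lattice $e^\perp/e$ has signature $(2,b-4)$, so there is $a\in e^\perp\cap\Lambda$ with $q(a)(h,e)<0$. As $N\to\infty$, the ray of $E(e,N\ell k_ea)h$ tends to that of $e$. We replace $h$ by this vector for large $N$. Condition \eqref{eq:cong} is preserved.
\medskip

\noindent{\bf Step 3: The third class.}
Fix $g$, and let $f\in\{f_1,f_2\}$ be proportional to $f_g$. The orthogonal complement of $h$ in $\Lambda/\ell\Lambda$ has Witt index at least two. This is automatic for $b\geqslant6$. For $b=5$ the lattice $h^\perp$ has signature $(2,2)$, so its discriminant is $d$, which is a square modulo $\ell$. By \eqref{eq:cong}, there is thus a vector $\overline w\in\Lambda/\ell\Lambda$ such that $f$ and $\overline w$ span a totally isotropic plane orthogonal to $h$.

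Take $t\in U_g\cap\Delta_h^\circ$ and a nonzero $w_0\in H^{1,1}(X_t,\RR)$ orthogonal to $f$ and $h$. Choose a lift $w\in\Lambda$ of $\overline w$ whose ray is close to that of $w_0$. By transversality, $\Delta_w$ meets $U_g\cap\Delta_h^\circ$. Let $t_g$ be a very general point of the intersection. Then $\NS(X_{t_g})$ is the saturation of $\langle h,f,w\rangle$. Since $(h,f)>0$, assertion (i) holds.

The vectors $h,f,w$ are independent modulo $\ell$, so they generate $\NS(X_{t_g})$ modulo $\ell$. Every value of $q$ on this lattice is therefore congruent to $q(h)$ times a square, hence to a square. But $-1,\ldots,-c$ are not squares modulo $\ell$. This proves (ii).
\end{proof}

\section{Uniruled divisors meeting the fixed loci}\label{sec:div}

Let $h$, $\Delta_h^\circ$ and the points $t_g$ be as in Proposition \ref{prop:lattice}.

\begin{lemma}\label{lem:dense}
Let $X=X_{t_g}$, and let $F=F_{t_g}$ be as in Corollary \ref{cor:seed}. The rays of the isotropic classes realized on $(X,F)$ are dense in the boundary of the positive cone of $\NS(X)_\RR$.
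\end{lemma}

\begin{proof}
Let $\varphi\in\Bir(X)$. It is a composition of flops \cite{Ka2}. Let $X^\circ\subset X$ be the open set of points which avoid all the flopping loci. The components of a flopping locus have dimension at most $2n-2$ and are uniruled \cite{Ka1}. Hence $X\setminus X^\circ$ contains no subvariety which meets $X_{\reg}$ and on which $\omega$ has generic rank $2n-2$. It follows that $X^\circ$ meets every component of codimension two of the fixed locus of $g$ in $X_{\reg}$. By Lemma \ref{lem:form}(i), it also contains the general member of any irreducible family of arcs whose initial points are dense in $F$.

The kernel of the action of $\Bir(X)$ on $H^2(X,\QQ)$ consists of automorphisms fixing an ample class, so it is finite. It is a normal subgroup and contains $g$. Thus the centralizer of $g$ has finite index in $\Bir(X)$. By the above, it permutes the finitely many components of codimension two of the fixed locus. Let $\Gamma$ be the stabilizer of $F$ in this centralizer.

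Let $\varphi\in\Gamma$, and let $u$ be a general arc in a family realizing $f_g$. Then $\varphi\circ u$ is an arc on $(X,F)$. Its class is $\varphi_*f_g$, since $\varphi$ is an isomorphism near the image of $u$. So all the classes in $\Gamma\cdot f_g$ are realized.

By Lemma \ref{lem:bir}, the image of $\Gamma$ in $O(\NS(X))$ has finite index. It is therefore a lattice in $O(1,2)$, and each of its orbits on the boundary circle of the hyperbolic plane is dense.
\end{proof}

Let $\Delta'\subset\Delta_h^\circ$ be the open set over which $h$ is ample. It contains all the points of Picard number one, so it is dense and connected.

\begin{prop}\label{prop:div}
For each $t\in\Delta'$ and each $g\in\mathcal G$, there is a prime divisor $D_g\subset X_t$, covered by rational curves, each of whose points is rationally equivalent in $X_t$ to a fixed point of $g$.
\end{prop}

\begin{proof}
We first work on $(X,F)$ as in Lemma \ref{lem:dense}. By that lemma there are pairwise non--proportional realized classes $\beta_1,\ldots,\beta_6$ such that $h$ is interior to the cone spanned by $\beta_1,\beta_2,\beta_3$ and to the cone spanned by $\beta_4,\beta_5,\beta_6$. Choose positive integers $a_j$ such that both
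\[
a_1\beta_1+a_2\beta_2+a_3\beta_3\qquad\text{and}\qquad a_4\beta_4+a_5\beta_5+a_6\beta_6
\]
are multiples of $h$. After rescaling we may assume $a_1+a_2+a_3=a_4+a_5+a_6$. Taking terms alternately from the two sums, we get a sequence $\gamma_1,\ldots,\gamma_k$ of realized classes. No two consecutive terms are proportional, and the sum $\beta$ is a positive multiple of $h$.

Let $B_j$ be an irreducible family of arcs realizing $\gamma_j$. Both of its evaluation maps to $F$ are dominant, by Lemma \ref{lem:form}(i). So the space of chains $B_1\times_F\cdots\times_FB_k$ has a component dominating every factor. A very general point of it is a chain satisfying the hypotheses of Proposition \ref{prop:deform}.

Consequently, for $t\in\Delta'$ close to $t_g$, there are connected curves of class $\beta$ with rational components through all points of an open subset of a $(2n-2)$--dimensional component of the fixed locus of $g$ in $X_t$. That component is not uniruled, so these curves sweep out a set of dimension at least $2n-1$.

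Over $\Delta'$ the family $\X$ is locally projective. Consider the one--pointed stable maps of genus zero and class $\beta$ to its fibres which send the marked point to a fixed point of $g$. They form a space which is proper over $\Delta'$, so their images fill a closed analytic subset $\mathcal Z$ of $\X_{|\Delta'}$. The set of $t$ with $\dim\mathcal Z_t\geqslant2n-1$ is closed analytic and has an interior point. Hence it is all of $\Delta'$. As $X_t$ is not uniruled, $\mathcal Z_t$ has a component of dimension exactly $2n-1$, which we take for $D_g$.
\end{proof}

\begin{cor}\label{cor:lift}
Let $t\in\Delta'$ be such that $X_t$ has Picard number one. Let $x,x'\in X_t$ be points, each lying on a rational curve. If their images in $X_t/G$ are rationally equivalent, then so are $x$ and $x'$.
\end{cor}

\begin{proof}
Each $D_g$ is ample, so it meets every curve. Hence $x$ is rationally equivalent to a fixed point of $g$, and $g_*[x]=[x]$. As $\mathcal G$ generates $G$, the class $[x]$ is $G$--invariant, and so is $[x']$. The push--forward $\CH_0(X_t)^G\to\CH_0(X_t/G)$ is an isomorphism \cite[Ex.~1.7.6]{Ful}.
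\end{proof}

\section{Constant cycle subvarieties of every dimension}\label{sec:proof}

We use the following description of $0$--cycles on moduli spaces. Part (i) is due to Marian and Zhao \cite{MZ}; see \cite[\S 2]{CLZZ} for the twisted formulation. Part (ii) is a case of \cite[Thm.~1.4]{CLZZ}, which extends the untwisted result of \cite{LZ}.

\begin{thm}\label{thm:moduli}
Let $M$ be a smooth projective moduli space of dimension $2n$ of stable twisted sheaves on a $K3$ surface $\Sigma$. Write $\mathcal E_y$ for the sheaf corresponding to $y\in M$.
\begin{enumerate}
\item[(i)] One has $[y]=[y']$ in $\CH_0(M)$ if and only if $c_2(\mathcal E_y)=c_2(\mathcal E_{y'})$ in $\CH_0(\Sigma)$.
\item[(ii)] There is a class $\kappa\in\CH_0(\Sigma)$ such that, for every $y$ lying on a constant cycle curve of $M$, the class $c_2(\mathcal E_y)-\kappa$ is represented by an effective cycle of degree $n-1$.
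\end{enumerate}
\end{thm}

\begin{prop}\label{prop:general}
If $t\in\Delta'$ and $X=X_t$ has Picard number one, then $X$ satisfies $(V_i)$ for $1\leqslant i\leqslant n$.
\end{prop}

\begin{proof}
Let $M\to X/G$ be as in Lemma \ref{lem:quotient}, and let $\pi:X\dashrightarrow M$ be the induced map. Let $D$ be one of the divisors $D_g$. As $X/G$ is normal, $\pi$ is defined and quasi--finite at the general point $x$ of $D$. So $\pi(x)$ lies on a rational curve of $M$.

The pairs $(x,(s_1,\ldots,s_{n-1}))\in D\times\Sigma^{n-1}$ with
\[
c_2(\mathcal E_{\pi(x)})=\kappa+[s_1]+\cdots+[s_{n-1}]
\]
form a countable union of locally closed subvarieties. By Theorem \ref{thm:moduli}(ii), one of them dominates $D$. Cutting it down and shrinking, we obtain a smooth irreducible variety $W$ of such pairs, of dimension $2n-1$. We may assume that its first projection $p_1$ is \'etale onto an open subset of $D_{\reg}\cap X_{\reg}$. Let $p_2:W\to\Sigma^{n-1}$ be the second projection. Theorem \ref{thm:moduli}(i) and Corollary \ref{cor:lift} give:
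\begin{itemize}
\item[$(*)$] the class of $p_1(w)$ in $\CH_0(X)$ depends only on the class in $\CH_0(\Sigma)$ of the cycle $p_2(w)$.
\end{itemize}

The kernel of $p_1^*\omega$ has rank one, since $D$ is a divisor. By Lemma \ref{lem:mumford}, the general fibre of $p_2$ has dimension at most one. Hence $p_2$ is dominant, and after shrinking $W$ it is smooth of relative dimension one.

The surface $\Sigma$ contains infinitely many rational curves \cite{CGL}. So there are rational curves $R_1,\ldots,R_{i-1}$ such that
\[
P=R_1\times\cdots\times R_{i-1}\times\Sigma^{n-i}
\]
meets the open set $p_2(W)$. Let $W'$ be a component of $p_2^{-1}(P)$. It has dimension $1+(i-1)+2(n-i)=2n-i$, and the general fibre of $W'\to\Sigma^{n-i}$ has dimension $i$. By $(*)$, the map $p_1$ sends these fibres to constant cycle subvarieties. As $p_1$ is quasi--finite, the closure of $p_1(W')$ is a subvariety as in $(V_i)$.
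\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $i=0$ is trivial, so let $i\geqslant1$. Let $X$ be a projective locally trivial deformation of $X_0$. Mark $X$ by parallel transport from $X_0$, and let $h\in\Lambda$ correspond to an ample class. Changing the marking by an element of $\Mon$, we may assume that $h$ is as in Proposition \ref{prop:lattice}.

The period domain of $h^\perp$ has two connected components. The orientation of positive three--spaces in $\Lambda_\RR$ given by the real and imaginary parts of $\omega$ and a K\"ahler class is constant on a connected component of the marked moduli space. Hence the period of $X$ and the open set $\Delta'$ lie in the same component $\Omega$.

Choose an algebraic family $\mathcal Y\to T$ of polarized locally trivial deformations of $(X,h)$, with $T$ irreducible, which contains $X$ and is locally complete there \cite[\S 8]{BL}. Let $\Mon_h$ be the stabilizer of $h$ in $\Mon$, an arithmetic group. The period map $T\to\Mon_h\backslash\Omega$ is algebraic \cite{Bo}, and it is dominant by local Torelli. So the points of $T$ whose period lies in the image of $\Delta'$ form a nonempty Euclidean open set $T'$.

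For very general $s\in T'$, the variety $Y_s$ has Picard number one. By global Torelli it is birational to $X_t$ for some $t\in\Delta'$ with the same period. Both varieties are $\QQ$--factorial and terminal, with trivial canonical class and Picard number one, so they are isomorphic. Thus $Y_s$ satisfies $(V_i)$ by Proposition \ref{prop:general}. By Lemma \ref{lem:spec}, every fibre of $\mathcal Y$ satisfies $(V_i)$, and in particular $X$ does.
\end{proof}

\end{document}
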